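\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\calg{\mathcal G}
\def\Mod{{\rm Mod}}
\def\RMod{\overline{\rm Mod}}
\def\Out{{\rm Out}}
\def\Diff{{\rm Diff}}
\def\FR{{\rm FR}}
\def\vcd{{\rm vcd}}
\def\cd{{\rm cd}}

\title[The vcd of $\Mod(M^3)$]{The virtual cohomological dimension of the mapping class group of a 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the virtual cohomological dimension of the mapping class group of a compact orientable 3-manifold depends on its prime summands and on its characteristic compression body. For reducible manifolds we work modulo a finite normal subgroup. The outcome is a closed formula for every closed orientable 3-manifold, analogous to Harer's formula for surfaces.
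\end{abstract}

\maketitle

\section{Introduction}

The mapping class group $\Mod(M)=\pi_0\Diff(M)$ of a closed orientable surface of genus $g\geq2$ has \emph{virtual cohomological dimension (vcd)} equal to $4g-5$, by a theorem of Harer \cite{Harer}. The corresponding problem for 3-manifolds was taken up by McCullough \cite{McC91}. He proved that the mapping class group of an irreducible, sufficiently large 3-manifold virtually has a finite classifying space, and he calculated its vcd in many cases. His results are strongest when the boundary is incompressible, where the group is a virtual duality group.

Less is known in the presence of essential discs or spheres. Hirose \cite{Hirose} found the vcd of the handlebody group. For closed reducible manifolds with virtually free fundamental group, the answer comes from Culler--Vogtmann \cite{CuV} and Krsti\'c--Vogtmann \cite{KV}. For other free products there are the finiteness theorems of Guirardel and Levitt \cite{GL}, and calculations for particular families \cite{DSW,DS}. A recent account of finiteness properties in dimension three is given in \cite[Section~11]{Survey}.

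In this paper we find the dimension for arbitrary connected sums and arbitrary compressible boundaries. All 3-manifolds are compact, connected and orientable, and have no spheres in their boundary (but see Remark~\ref{r:spheres}). Let $\RMod(M)$ be the image of the natural map
\[ \theta\colon \Mod(M)\to \Out(\pi_1M)\times\Mod(\partial M). \]
We will see that $\theta$ has finite kernel. Hence $\vcd\,\RMod(M)=\vcd\,\Mod(M)$ whenever $\Mod(M)$ is virtually torsion-free, as it is for irreducible $M$. For an irreducible manifold $P$, let $z(P)$ be the rank of the center of $\pi_1P$, and put
\[ d(P)=\vcd(\pi_1P),\qquad e(P)=\vcd\,\Mod(P)-z(P). \]
Thus $d(P)$ is $0$ if $\pi_1P$ is finite, $1$ if $P$ is a handlebody, $3$ if $P$ is closed and aspherical, and $2$ otherwise.

\begin{thmA}\label{t:sum}
Let $M=P_1\#\cdots\#P_k\#(S^1\times S^2)^{\#m}$, where $k+m\geq2$ and each $P_i$ is irreducible and not simply connected. Let $D=\max_i d(P_i)$, with $D=0$ if $k=0$. Then $\theta$ has finite kernel, $\RMod(M)$ is virtually torsion-free, and
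\[
\vcd\,\RMod(M)=\begin{cases}
(k+2m-2)D+\sum_{i=1}^k\big(d(P_i)+e(P_i)\big)&\text{if }D\geq1,\\
k+2m-2&\text{if }D=0\text{ and }k\geq2,\\
k+2m-3&\text{if }D=0\text{ and }k\leq1.
\end{cases}
\]
This number is also the rational cohomological dimension of $\Mod(M)$.
\end{thmA}

For instance, a sum of $k\geq1$ closed hyperbolic manifolds and $m$ copies of $S^1\times S^2$ gives $6(k+m-1)$. The values for $D=0$ are those of \cite{CuV,KV}.

Next consider an irreducible summand $P$ with compressible boundary. Compressing the boundary as far as possible and discarding balls leaves the \emph{core} $C$ of $P$. This may be empty or disconnected, and its boundary is incompressible. For a closed orientable surface $S$, let $\sigma(S)$ be the sum of $4g-5$ over the genera $g$ of its components.

\begin{thmA}\label{t:comp}
Let $P$ be an irreducible 3-manifold with compressible boundary, other than a solid torus, and let $C_1,\dots,C_r$ be the components of its core $C$. Then
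\[ \vcd\,\Mod(P)=e(P)=\sigma(\partial P)-\sigma(\partial C)+\sum_{j=1}^r e(C_j). \]
\end{thmA}

A solid torus has vcd $1$ and $e=0$. These two theorems reduce the problem to irreducible manifolds with incompressible boundary, which is the setting of McCullough's duality theorem. In Proposition~\ref{p:jsj} we write $e(P)$ out in terms of the JSJ decomposition when $\partial P$ is empty or toral. With Theorem~\ref{t:sum}, this gives an explicit formula for every closed orientable 3-manifold. For a core with a boundary component of higher genus, we take the dimension of McCullough's duality group as an input and do not derive a closed form for it.

The proofs break the mapping class group into extensions and use Fel'dman's theorem that cohomological dimension over a field is additive. Day, Sale and Wade \cite{DSW} used this technique over $\Q$ for automorphism groups of right-angled Artin groups, and we also need their count of simplex stabilizers in relative Outer space. Their lower bounds come from polycyclic subgroups, which are too small here: the mapping class group of a sum of two closed hyperbolic manifolds has dimension $6$ and abelian rank $2$. We work over all fields at once. This lets us recover the integral dimension of a kernel from those of the ambient group and the quotient, which is the crucial step in Theorem~\ref{t:comp}.

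\medskip
\paragraph*{\textbf{Related problems.}} We do not decide whether the finite kernel of $\theta$ can be avoided by passing to a finite-index subgroup, which is why Theorem~\ref{t:sum} is stated for $\RMod(M)$. Handlebody groups are virtual duality groups by work of Petersen and Wade \cite{PW}. Our arguments see only the top degree, so they say nothing about duality for other manifolds.

\medskip
\paragraph*{\textbf{Structure of the paper.}} Section~\ref{s:background} collects the facts we need about dimension and about 3-manifolds. Theorem~\ref{t:comp} is proved in Section~\ref{s:comp}, and Section~\ref{s:FR} treats automorphisms of free products. In Section~\ref{s:calc} we prove Theorem~\ref{t:sum} and give the JSJ formula.

\section{Background}\label{s:background}

\subsection{Cohomological dimension}

Our general references are \cite{Bieri,Brown}. A group is \emph{VFP} if it has a finite-index subgroup of type FP over $\Z$. Every torsion-free finite-index subgroup $H$ of a VFP group $G$ is then of type FP. For a field $\F$, the number $\dim_\F G=\cd_\F H$ does not depend on $H$, and it is the largest $n$ with $H^n(H;\F H)\neq0$.

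\begin{definition}
A group $G$ is \emph{uniform of dimension $n$} if it is VFP and $\dim_\F G=n$ for every field $\F$.
\end{definition}

\begin{lemma}\label{l:uniform}
If $G$ is uniform of dimension $n$, then $\vcd\,G=\cd_\Q G=n$. A VFP virtual duality group is uniform.
\end{lemma}

\begin{proof}
Let $H$ be as above and put $c=\cd_\Z H$, so that $c\geq n$. The module $H^c(H;\Z H)$ is nonzero and finitely generated, so it has a simple quotient. That quotient is a vector space over some prime field $\F$. Therefore $H^c(H;\F H)=H^c(H;\Z H)\otimes\F$ is nonzero, and $c=n$. Rational cohomological dimension is unchanged on passing to a finite-index subgroup.

If $H$ is a duality group, then $H^*(H;\Z H)$ is torsion-free and concentrated in degree $c$. So $H^*(H;\F H)$ is concentrated in degree $c$ for every $\F$.
\end{proof}

\begin{theorem}[Fel'dman; {\cite[Theorem 5.5]{Bieri}}]\label{t:feldman}
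Let $1\to N\to G\to Q\to1$ be exact and let $\F$ be a field. If $N$ is of type FP over $\F$ and $\cd_\F Q<\infty$, then $\cd_\F G=\cd_\F N+\cd_\F Q$.
\end{theorem}

\begin{proposition}\label{p:add}
Let $1\to N\to G\to Q\to1$ be exact, with $N$ of type VFP. Suppose either that $Q$ is VFP and $G$ is virtually torsion-free, or that $G$ is VFP and $Q$ has finite vcd. Then all three groups are VFP, and
\[ \dim_\F G=\dim_\F N+\dim_\F Q \]
for every field $\F$. In particular, if two of the groups are uniform then so is the third.
\end{proposition}

\begin{proof}
Replace $G$ by a torsion-free finite-index subgroup with torsion-free image in $Q$. Now $N$ is of type FP, so $G$ is of type FP$_\infty$ if and only if $Q$ is \cite[Proposition 2.7]{Bieri}. Both have finite cohomological dimension, so both are of type FP. Apply Theorem~\ref{t:feldman}.
\end{proof}

Mapping class groups of compact surfaces with finitely many punctures are VFP virtual duality groups \cite{Harer,Ivanov}, and hence are uniform. For the closed orientable surface of genus $g$, the dimension is $4g-5$ if $g\geq2$ and is $1$ if $g=1$. For genus $g\geq1$ with one boundary circle fixed pointwise, it is $4g-2$.

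\subsection{Irreducible 3-manifolds}

We write $\Mod^0(M)$ for the finite-index subgroup of classes that preserve the orientation and each boundary component. The following facts are standard consequences of geometrization and the Seifert fiber space theorem; see \cite{AFW}.

\begin{lemma}\label{l:groups}
Let $P$ be irreducible and let $G=\pi_1P$.
\begin{enumerate}[(1)]
\item $G$ is residually finite, is finite or torsion-free, and is uniform of dimension $d(P)$.
\item If $G$ is infinite and $Z(G)\neq1$, then $P$ is Seifert fibered and $G/Z(G)$ is the fundamental group of a compact 2-orbifold. Moreover, the orbits of circle actions on $P$ generate a finite-index subgroup of $Z(G)$.
\end{enumerate}
\end{lemma}

For the uniformity in (1), note that if $d(P)=2$ then $G$ contains the group of a closed orientable surface of positive genus. It follows from (2) and Proposition~\ref{p:add} that $G/Z(G)$ is always uniform of dimension $d(P)-z(P)$. It also follows that $G/Z(G)$ has finitely many conjugacy classes of elements of finite order.

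\begin{theorem}\label{t:known}
Let $P$ be irreducible.
\begin{enumerate}[(1)]
\item If $P$ is sufficiently large, then $\Mod(P)$ is VFP. If in addition $\partial P$ is incompressible, then $\Mod(P)$ is a virtual duality group \cite{McC91}, and $\Mod^0(P)\to\Out(\pi_1P)$ is injective \cite[Corollary 7.5]{Wald}.
\item If $P$ is closed and not sufficiently large, then $\Mod(P)$ is finite \cite{HM}.
\end{enumerate}
\end{theorem}

Let $T$ be a torus in the interior of $P$. An element $t\in\pi_1T$ determines a loop of translations of $T$, and so a diffeomorphism supported in a collar of $T$. We call this a \emph{torus twist}.

\begin{lemma}\label{l:twists}
Let $P$ be irreducible, with $\pi=\pi_1P$ infinite and centerless. Let $S$ be a closed orientable incompressible surface in the interior of $P$, with no spherical components and $\tau$ toral components. Let $X_1,\dots,X_r$ be the pieces of $P$ cut along $S$, and suppose that each $\pi_1X_j$ contains its centralizer in $\pi$. Let $W\leq\Mod(P)$ be generated by twists along the tori of $S$.
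\begin{enumerate}[(1)]
\item Suppose that a diffeomorphism is the identity on $S$ and is isotopic to the identity on each $X_j$. Then its class lies in $W$.
\item $W$ is a finitely generated abelian group of rank $2\tau-\sum_j z(X_j)$, and the map $W\to\Out(\pi)$ has finite kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
An isotopy to the identity on $X_j$ restricts to a loop of diffeomorphisms of each adjacent component $F$ of $S$. So the given diffeomorphism is isotopic to one that is supported near $S$ and is defined by these loops. Now (1) follows because $\pi_1\Diff(F)$ is $\pi_1F$ for a torus and is trivial in higher genus \cite{EE}.

For (2), let $A=\bigoplus_T\pi_1T\cong\Z^{2\tau}$, and let $K'\leq K$ be the kernels of the maps from $A$ to $\Mod(P)$ and to $\Out(\pi)$. If $t\in K$, the corresponding twist has a unique lift to the universal cover that commutes with $\pi$. Away from the collars, this lift agrees on each lifted piece with a deck transformation. That transformation centralizes the stabilizer of the piece, so we obtain elements $z_j\in Z(\pi_1X_j)$. The deck transformations on the two sides of a lifted torus differ by the corresponding coordinate of $t$. Hence $t\mapsto(z_j)$ embeds $K$ in $\bigoplus_jZ(\pi_1X_j)$.

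Conversely, suppose that $z_j$ is the orbit of a circle action on $X_j$. Running once through the action trivializes the twist by $z_j$ along all the frontier tori of $X_j$. By Lemma~\ref{l:groups}, the image of $K'$ therefore has finite index in $\bigoplus_jZ(\pi_1X_j)$. So $K'$ and $K$ both have rank $\sum_jz(X_j)$.
\end{proof}

\section{The virtual cohomological dimension of a manifold with compressible boundary}\label{s:comp}

\subsection{Compression bodies}

A connected \emph{compression body} $V$ is a boundary connected sum of solid tori and products $F_i\times[0,1]$. Here each $F_i$ is a closed orientable surface of positive genus, and the sum is taken along the surfaces $F_i\times\{1\}$. We put $\partial_-V=\bigsqcup_iF_i\times\{0\}$, and $\partial_+V$ is the remaining boundary component. A diffeomorphism of $V$ that is the identity on $\partial_+V$ is isotopic to the identity \cite[Lemma~3.2]{McC06}. So we may regard $\Mod^0(V)$ as a subgroup of $\Mod(\partial_+V)$.

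The next proof adapts a construction of Mess \cite{Mess}, which Hirose \cite{Hirose} applied to handlebodies.

\begin{proposition}\label{p:body}
If $\partial_+V$ has genus $g\geq2$, then $\Mod^0(V)$ is uniform of dimension $4g-5$.
\end{proposition}

\begin{proof}
The group is VFP by Theorem~\ref{t:known}, and it lies in $\Mod(\partial_+V)$. It therefore suffices to find a uniform subgroup $B(V)$ of dimension $4g-5$.

Let $S^\circ$ be $\partial_+V$ with an open disc removed. Alongside $B(V)$ we construct, for every $g\geq1$, a uniform subgroup $B^1(V)\leq\Mod(S^\circ\ {\rm rel}\ \partial)$ of dimension $4g-2$. It will contain the boundary twist, and its elements will extend over $V$, preserving each component of $\partial_-V$. If $V$ is a product, we take the full orientation-preserving mapping class groups. If $V$ is a solid torus, we let $B^1(V)\cong\Z^2$ be generated by the boundary twist and a meridian twist.

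Otherwise $V$ is a boundary connected sum of compression bodies $V_1$ and $V_2$ of genera $g_1,g_2\geq1$. Let $B(V)$ be the image of $B^1(V_1)\times B^1(V_2)$ in $\Mod(\partial_+V)$. It lies in $\Mod^0(V)$. The kernel of this map is infinite cyclic, generated by the difference of the two boundary twists \cite[Theorem 3.18]{FM}. By Proposition~\ref{p:add}, $B(V)$ is uniform of dimension
\[ (4g_1-2)+(4g_2-2)-1=4g-5. \]
Let $B^1(V)$ be the preimage of $B(V)$ in $\Mod(S^\circ\ {\rm rel}\ \partial)$. The kernel of $B^1(V)\to B(V)$ is the fundamental group of the unit tangent bundle of $\partial_+V$, which is a closed aspherical 3-manifold. So $B^1(V)$ is uniform of dimension $4g-2$.
\end{proof}

Every orientation-preserving mapping class of $F_i$ has a representative that fixes a disc, and so extends over $V$. This gives an exact sequence
\begin{equation}\label{e:J}
1\to J(V)\to\Mod^0(V)\to\prod_i\Mod^0(F_i)\to1,
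\end{equation}
which defines $J(V)$.

\subsection{Dismantling the mapping class group}

Let $P$ be as in Theorem~\ref{t:comp} and let $\pi=\pi_1P$. By Bonahon \cite[Theorem 2.1]{Bonahon}, the compressible components $F$ of $\partial P$ are the outer boundaries of disjoint compression bodies $V_F\subset P$ with the following properties. Their union $V$ is unique up to isotopy, and the closure $C$ of $P-V$ is irreducible with incompressible boundary. This $C$ is the core of $P$. Each $F$ has genus at least two, because $P$ is not a solid torus. The group $\pi$ is a nontrivial free product, and each $\pi_1C_j$ is a free factor. Let $\tau$ be the number of tori in $\partial_-V$.

Let $\Mod^1(P)\leq\Mod^0(P)$ consist of the classes with a representative that preserves every component of $C$ and of $\partial C$. By the uniqueness of $V$, this subgroup has finite index.

\begin{proposition}\label{p:series}
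There are exact sequences
\begin{gather*}
1\to N\to\Mod^1(P)\to\prod_j\Mod^0(C_j)\to1,\\
1\to W\to N\to\prod_FJ(V_F)\to1,
\end{gather*}
where $W$ is finitely generated abelian of rank $2\tau-\sum_jz(C_j)$. Moreover, $\theta$ has finite kernel on $\Mod(P)$.
\end{proposition}

\begin{proof}
A nontrivial free factor is its own normalizer. So a class in $\Mod^1(P)$ determines an element of each $\Out(\pi_1C_j)$, and hence an element of $\Mod^0(C_j)$ by Theorem~\ref{t:known}. The resulting homomorphism is onto by \eqref{e:J}. Its kernel $N$ consists of the classes with a representative equal to the identity on $C$.

Restricting to the surfaces $F$ maps $N$ onto $\prod_FJ(V_F)$. An element of the kernel has a representative that is the identity on $C$ and is isotopic to the identity on $V$. We claim that Lemma~\ref{l:twists} applies to $S=\partial_-V$. (If $S$ is empty, then $P$ is a handlebody and there is nothing more to prove.)

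The hypothesis on centralizers holds for the free factors $\pi_1C_j$. Now consider $\pi_1V_F$. It contains some $u\neq1$ lying in a conjugate $H$ of one of the groups $\pi_1C_j$. Since $V_F$ contains a 1-handle, $\pi_1V_F$ also contains an element $v\notin H$. Anything that commutes with $u$ and with $vuv^{-1}$ lies in $H\cap vHv^{-1}=1$. So $\pi_1V_F$ has trivial centralizer, which proves the claim and shows that $z(V_F)=0$.

Lemma~\ref{l:twists} now identifies the kernel with the group $W$ of torus twists and gives its rank. Finally, an element of $\Mod^1(P)\cap\ker\theta$ lies in $W$ and is trivial in $\Out(\pi)$. By the same lemma there are only finitely many such elements.
\end{proof}

To apply Proposition~\ref{p:add} to \eqref{e:J}, we need to know that its kernel is VFP. We prove this by closing up $V$ with rigid pieces.

\begin{lemma}\label{l:J}
Let $V$ be a connected compression body that is not a product, with $\partial_+V$ of genus at least two and with $\tau$ tori in $\partial_-V$. Then $J(V)$ is uniform of dimension $\sigma(\partial_+V)-\sigma(\partial_-V)-2\tau$.
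\end{lemma}

\begin{proof}
For each $g\geq1$ there is an irreducible 3-manifold, with connected incompressible boundary of genus $g$, that contains no essential annulus or torus \cite{Myers}. Such a manifold has finite mapping class group \cite[Proposition 27.1]{Johannson}. Glue one to each component of $\partial_-V$, obtaining an irreducible manifold $P'$ whose characteristic compression body is $V$.

For $P'$, the group $N$ of Proposition~\ref{p:series} has finite index in $\Mod(P')$. It is therefore VFP by Theorem~\ref{t:known}. Now $J(V)$ is a quotient of $N$ by a finitely generated abelian group, and it has finite vcd because it lies in $\Mod(\partial_+V)$. So $J(V)$ is VFP by Proposition~\ref{p:add}.

The quotient in \eqref{e:J} is uniform of dimension $\sigma(\partial_-V)+2\tau$, since a torus contributes $1=(4-5)+2$. Propositions~\ref{p:add} and~\ref{p:body} complete the proof.
\end{proof}

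\begin{proof}[Proof of Theorem~\ref{t:comp}]
The group $\Mod(P)$ is virtually torsion-free and each $\Mod^0(C_j)$ is uniform, by Theorem~\ref{t:known} and Lemma~\ref{l:uniform}. Apply Proposition~\ref{p:add} to the two sequences of Proposition~\ref{p:series}. We find that $\Mod(P)$ is uniform of dimension
\[
\sum_j\big(e(C_j)+z(C_j)\big)+\Big(2\tau-\sum_jz(C_j)\Big)+\big(\sigma(\partial_+V)-\sigma(\partial_-V)-2\tau\big).
\]
The incompressible components of $\partial P$ belong to both $\partial P$ and $\partial C$, so $\sigma(\partial_+V)-\sigma(\partial_-V)=\sigma(\partial P)-\sigma(\partial C)$. Lastly, $z(P)=0$.
\end{proof}

The mapping class group of a solid torus is virtually $\Z$ and embeds in that of its boundary. Together with Theorem~\ref{t:known}, we have now shown the following.

\begin{proposition}\label{p:irred}
For every irreducible $P$, the map $\theta$ has finite kernel, and both $\Mod(P)$ and $\RMod(P)$ are uniform of dimension $e(P)+z(P)$. \qed
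\end{proposition}

\section{The virtual cohomological dimension of a Fouxe-Rabinovitch group}\label{s:FR}

Let $P_1,\dots,P_k$, $m$ and $D$ be as in Theorem~\ref{t:sum}. Put $G_i=\pi_1P_i$ and
\[ \pi=G_1*\cdots*G_k*F_m,\qquad F_m=\langle x_1,\dots,x_m\rangle. \]
The $G_i$ may themselves be free products. Let $\Out(\pi;\calg)$ be the group of outer automorphisms that preserve the conjugacy class of each $G_i$. The \emph{Fouxe-Rabinovitch group} $\FR$ is the kernel of the restriction map $\Out(\pi;\calg)\to\prod_i\Out(G_i)$.

\subsection{Generators and relative Outer space}

\begin{lemma}\label{l:gens}
$\FR$ is generated by the following automorphisms:
\begin{itemize}
\item conjugation of a single $G_i$ by an element of some $G_j$ (possibly with $j=i$) or by some $x_j$;
\item multiplication of a single $x_j$, on either side, by an element of some $G_i$ or by another $x_l$;
\item inversions and permutations of the $x_j$.
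\end{itemize}
\end{lemma}

\begin{proof}
If the $G_i$ are freely indecomposable and not infinite cyclic, this is the theorem of Fouxe-Rabinovitch; see \cite{Gilbert}. In general, replace each $G_i$ by $G_i\times\Z/2$, which has both properties. An element of $\FR$ extends to the larger free product, using the same conjugators. So killing the new factors $\Z/2$ maps the larger Fouxe-Rabinovitch group onto $\FR$, and it takes generators to generators.
\end{proof}

Suppose that $k\geq1$. Consider minimal $\pi$-trees with trivial edge stabilizers whose nontrivial vertex stabilizers are exactly the conjugates of the $G_i$. Ordered by collapse, these form a poset. Its realization $\mathcal X$ is the spine of relative Outer space. It is finite-dimensional and contractible, and $\FR$ acts on it cocompactly \cite{GL,GLDef}.

If the vertex fixed by $G_i$ has valence $v_i$ in the quotient graph of a tree $T$, then the \emph{group of twists} of $T$ is
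\[ {\rm Tw}(T)=\prod_{i=1}^kG_i^{v_i}/Z(G_i)\leq\FR, \]
where each center is embedded diagonally \cite[Proposition 3.1]{Levitt}. Let $\FR^{[3]}$ be the subgroup of $\FR$ that acts trivially on $H_1(F_m;\Z/3)$.

\begin{lemma}[{\cite[Lemma 3.2]{DSW}}]\label{l:stab}
The stabilizer in $\FR^{[3]}$ of a simplex $T_0<\dots<T_n$ of $\mathcal X$ is a finite-index subgroup of ${\rm Tw}(T_n)$. The valences of $T_n$ satisfy $\sum_i(v_i-1)\leq k+2m-2-n$.
\end{lemma}

\subsection{Torsion and dimension}

\begin{proposition}\label{p:torsion}
There is a finite-index subgroup $O\leq\Out(\pi;\calg)$ such that $O\cap\FR$ is torsion-free.
\end{proposition}

\begin{proof}
For each $i$ we choose a nontrivial finite quotient $\bar G_i$ of $G_i$ with characteristic kernel. If $G_i$ is finite, we take $\bar G_i=G_i$. Otherwise we require that every non-central element of $G_i$ with a central power has non-central image. Up to conjugacy and multiplication by $Z(G_i)$ there are finitely many such elements, so residual finiteness provides a suitable quotient.

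Let $\bar\pi=\bar G_1*\cdots*\bar G_k*F_m$. There is a homomorphism $\Out(\pi;\calg)\to\Out(\bar\pi)$, and its target is virtually torsion-free \cite{KV}. Let $O$ consist of the elements that map into a fixed torsion-free finite-index subgroup of $\Out(\bar\pi)$ and act trivially on $H_1(F_m;\Z/3)$. If $k=0$ we are done, so assume that $k\geq1$.

Suppose that $\Phi\in O\cap\FR$ has prime order $p$. By Smith theory it fixes a point of $\mathcal X$. By Lemma~\ref{l:stab} it is then a twist of some tree, represented by a tuple $(g_{ij})\in\prod_iG_i^{v_i}$. Since $\Phi^p=1$, the power $g_{ij}^p$ is central in $G_i$ and does not depend on $j$.

The image of $\Phi$ in $\Out(\bar\pi)$ is trivial. It is the twist given by the images of the $g_{ij}$, so these images are central in $\bar G_i$ and independent of $j$. If $G_i$ is finite, this says that the $i$th coordinate of $\Phi$ is trivial. If $G_i$ is infinite, our choice of $\bar G_i$ shows that each $g_{ij}$ is central. As $Z(G_i)$ is torsion-free and the $p$th powers agree, the $g_{ij}$ are again independent of $j$. Thus $\Phi=1$, a contradiction.
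\end{proof}

\begin{theorem}\label{t:FR}
The group $\FR$ is uniform. If $D\geq1$, its dimension is
\[ \Delta=(k+2m-2)D+\sum_{i=1}^k\big(d(P_i)-z(P_i)\big). \]
If $D=0$, its dimension is $k+2m-2$ for $k\geq2$, and $k+2m-3$ for $k\leq1$.
\end{theorem}

\begin{proof}
Suppose that $D\geq1$. The group $G_i^{v_i}/Z(G_i)$ has a normal subgroup $G_i^{v_i-1}$ with quotient $G_i/Z(G_i)$. It is finite or virtually torsion-free. By Lemma~\ref{l:groups} and Proposition~\ref{p:add}, the group ${\rm Tw}(T)$ is therefore uniform of dimension
\begin{equation}\label{e:tw}
\sum_i(v_i-1)\,d(P_i)+\sum_i\big(d(P_i)-z(P_i)\big).
\end{equation}
Let $H\leq\FR^{[3]}$ be a torsion-free finite-index subgroup, which exists by Proposition~\ref{p:torsion}. By Lemma~\ref{l:stab}, the stabilizer in $H$ of an $n$-simplex is of type FP and has dimension at most $\Delta-nD\leq\Delta-n$. The action of $H$ on the contractible complex $\mathcal X$ is cocompact. So $H$ is of type FP and $\cd\,H\leq\Delta$ (see \cite[VIII.2 and VIII.6]{Brown}).

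For the lower bound, order the factors so that $d(P_1)=D$. Take the graph of groups with central vertex $G_1$, with $m$ loops at that vertex, and with one edge from it to each of the other $G_i$. Then $v_1=k+2m-1$ and $v_i=1$ for $i>1$, so \eqref{e:tw} equals $\Delta$. Hence $\dim_\F\FR=\Delta$ for every field $\F$.

Now suppose that $D=0$. Then $\FR$ has finite index in $\Out(\pi)$, which is VFP and has the stated vcd \cite{CuV,KV}. For uniformity it is enough to exhibit a free abelian subgroup of that rank. If $k\geq2$, let $u=g_1g_2$ with $1\neq g_i\in G_i$. Multiply the $x_j$ on both sides by powers of $u$, and conjugate the $G_i$ with $i\geq3$ by powers of $u$. This gives rank $2m+k-2$. If $k\leq1$, multiply $x_2,\dots,x_m$ on both sides by powers of $x_1$. This gives rank $2m-2$ when $k=1$, and rank $2m-3$ modulo inner automorphisms when $k=0$.
\end{proof}

\section{Calculating the vcd}\label{s:calc}

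\subsection{Completing the proof of Theorem~\ref{t:sum}}

Let $B$ be a 3-sphere with $k+2m$ open balls removed, and let $P_i^\circ$ be $P_i$ with one open ball removed. Build $M$ by attaching the $P_i^\circ$ to $k$ of the boundary spheres of $B$ and identifying the others in pairs. A basepoint in the interior of $B$ identifies $\pi_1M$ with the group $\pi$ of Section~\ref{s:FR}. Let $\Sigma$ be the image of $\partial B$ in $M$.

Every orientation-preserving diffeomorphism of $M$ is isotopic to a product of slides, spins, interchanges of summands, and diffeomorphisms supported in the summands \cite{McC86}. It therefore permutes the conjugacy classes of the $G_i$. Let $\Mod^1(M)\leq\Mod^0(M)$ be the finite-index subgroup that preserves each of these classes.

Each generator in Lemma~\ref{l:gens} is induced by an orientation-preserving diffeomorphism that is the identity on $\partial M$. One slides a summand or an end of a handle along a loop, pushes the removed ball of $P_i$ around a loop in $P_i$, spins a handle, or interchanges two handles. Hence
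\begin{equation}\label{e:realize}
\FR\times\{1\}\leq\theta\big(\Mod^1(M)\big).
\end{equation}

\begin{lemma}\label{l:straighten}
Let $f$ be an orientation-preserving diffeomorphism of $M$ that fixes the basepoint. Suppose that it induces $\phi=\alpha_1*\cdots*\alpha_k*{\rm id}_{F_m}$, with $\alpha_i\in{\rm Aut}(G_i)$. Then $f$ is isotopic to a diffeomorphism that is the identity near $\Sigma$ and induces $\alpha_i$ on each $\pi_1P_i^\circ$.
\end{lemma}

\begin{proof}
Every component of $\partial M$ has positive genus, and so has infinite image in $H_1(M)$. The universal cover $\tilde M$ therefore has no compact boundary component. It follows that
\[ \pi_2M\cong H_2(\tilde M)\cong H^1_c(\tilde M,\partial\tilde M)\to H^1_c(\tilde M)\cong H^1(\pi;\Z\pi) \]
is injective.

Let $S$ be a sphere of $\Sigma$, lifted to the boundary of the base copy of $B$. Its image under this map is represented by the derivation $\delta_S\colon\pi\to\Z\pi$ that counts intersections with the translates of the lift. If $S$ bounds $P_i^\circ$, then up to sign $\delta_S(g)=1-g$ for $g\in G_i$, and $\delta_S$ vanishes on the other factors. If $S$ is dual to $x_j$, then for a suitable lift $\delta_S(x_j)=1$, and $\delta_S$ vanishes on the other $x_l$ and on all the $G_i$. In both cases $\delta_{f(S)}=\phi\,\delta_S\,\phi^{-1}=\delta_S$. So $f|_S$ is homotopic to the inclusion of $S$.

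The spheres of $\Sigma$ are essential and pairwise non-homotopic, unless $(k,m)=(2,0)$. In that case we discard one of the two parallel spheres. By Laudenbach's theorem \cite[III.1.3 and V.4.2]{Laudenbach}, homotopic embeddings of such a system are ambient isotopic. So $f$ is isotopic to a diffeomorphism $f'$ that is the identity near $\Sigma$.

Since $B$ is simply connected, $f'$ induces an automorphism $\alpha_1'*\cdots*\alpha_k'*{\rm id}_{F_m}$. This differs from $\phi$ by conjugation by an element that normalizes every $G_i$ and centralizes $F_m$. As $k+m\geq2$, that element is trivial, and so $\alpha_i'=\alpha_i$.
\end{proof}

\begin{proposition}\label{p:sum}
The map $\theta$ has finite kernel, and restriction gives an exact sequence
\[ 1\to\FR\to\theta\big(\Mod^1(M)\big)\to\prod_{i=1}^k\theta\big(\Mod^0(P_i)\big)\to1. \]
\end{proposition}

\begin{proof}
Restriction maps $\theta(\Mod^1(M))$ to $\prod_i\big(\Out(G_i)\times\Mod(\partial P_i)\big)$. By \eqref{e:realize}, its kernel is $\FR$. Every class in $\Mod^0(P_i)$ has a representative that fixes a ball, so the image contains the stated product.

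Conversely, take a class in $\Mod^1(M)$. By \eqref{e:realize}, we may multiply it by a class mapping to $\FR\times\{1\}$ so that it satisfies the hypothesis of Lemma~\ref{l:straighten}. It then restricts to diffeomorphisms $f_i$ of the $P_i$, and its image is $(\theta(f_i))_i$. This proves exactness.

Now let the class lie in $\Mod^1(M)\cap\ker\theta$, and apply Lemma~\ref{l:straighten} with $\phi={\rm id}$. We obtain a diffeomorphism of $B$ relative to $\partial B$, and diffeomorphisms $f_i$ of $P_i$ relative to a ball. Each $f_i$ acts trivially on $G_i$ and is isotopic to the identity on $\partial P_i$. It suffices to show that there are finitely many possibilities for each of these pieces, up to isotopy.

The mapping class group of $B$ relative to $\partial B$ is generated by the boundary sphere twists, which commute and have order at most two (see \cite[Section 2]{HW}). So it is finite. Passing from isotopy relative to a ball to isotopy relative to its center $q$ has kernel of order at most two. By Proposition~\ref{p:irred}, the class of $f_i$ in $\Mod(P_i)$ lies in a finite group. A class in $\Mod(P_i,q)$ that is trivial in $\Mod(P_i)$ and acts trivially on $G_i$ is obtained by pushing $q$ around a central loop. Pushing around the orbit of a circle action is trivial, so by Lemma~\ref{l:groups} there are finitely many such classes.
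\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sum}]
Let $\Gamma=\theta(\Mod^1(M))$, which has finite index in $\RMod(M)$. The quotient in Proposition~\ref{p:sum} is uniform by Proposition~\ref{p:irred}. Take the preimage in $\Gamma$ of a torsion-free finite-index subgroup of this quotient, and intersect it with the preimage of the group $O$ from Proposition~\ref{p:torsion}. The result is a torsion-free finite-index subgroup of $\Gamma$.

By Proposition~\ref{p:add}, the group $\Gamma$ is uniform. Its dimension is that of $\FR$ plus $\sum_i(e(P_i)+z(P_i))$. The latter sum is zero when $D=0$. Theorem~\ref{t:FR} and Lemma~\ref{l:uniform} now give the formula. Finally, a finite kernel does not affect rational cohomological dimension.
\end{proof}

\begin{remark}\label{r:spheres}
Removing $s$ open balls from $M$ raises $\cd_\Q\Mod(M)$ by $s\cdot\max\{1,D\}$. Indeed, up to finite groups the new mapping class group is that of $M$ with $s$ marked points. Since $\pi$ is centerless, forgetting each point has kernel $\pi$. This group is of type FP over $\Q$ and has dimension $\max\{1,D\}$, so Theorem~\ref{t:feldman} applies.
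\end{remark}

\subsection{The JSJ formula}

We finish by making the terms $e(P)$ explicit for empty or toral boundary. The structure used here is due to Johannson \cite{Johannson} and McCullough \cite{McC91}; we only assemble the numbers. If $P$ has finite fundamental group or is a Sol manifold, then $\Mod(P)$ is finite and $e(P)=0$.

Let $X$ be a Seifert piece of the JSJ decomposition of $P$, and choose a fibration of $X$. Define three integers:
\begin{itemize}
\item $a$ is the first mod 2 Betti number of the closed surface obtained by capping off the base;
\item $n$ is the total number of cone points and boundary circles of the base;
\item $b$ is the number of those circles that come from $\partial P$.
\end{itemize}
Writing $[\,\cdot\,]$ for $1$ if a condition holds and $0$ otherwise, put
\[ w(X)=3a+n+b-6+[a=0]+[b=0]-[n=0]. \]

\begin{proposition}\label{p:jsj}
Let $P$ be irreducible with infinite fundamental group, and suppose that $\partial P$ is empty or a union of incompressible tori. Suppose that $P$ is not a Sol manifold, and let $\tau$ be its number of JSJ tori. Then
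\[ e(P)=2\tau+\sum_{X\ \text{\rm Seifert}}w(X). \]
\end{proposition}

\begin{proof}
For each piece $X$, let $R(X)\leq\Mod^0(X)$ consist of the classes with a representative equal to the identity on the adjacent JSJ tori. We first reduce to computing $\vcd\,R(X)-z(X)$. If $\tau=0$, this is $e(P)$ by definition.

Suppose that $\tau>0$. Then $\pi_1P$ is centerless, and the fundamental group of each piece is its own normalizer. Each JSJ torus either adjoins a piece with finite mapping class group or carries two distinct invariant fiber slopes. So a finite-index subgroup of $\Mod(P)$ is represented by diffeomorphisms that preserve the pieces and are the identity on the tori. By Theorem~\ref{t:known}, restriction maps this subgroup onto $\prod_XR(X)$. By Lemma~\ref{l:twists}, the kernel is abelian of rank $2\tau-\sum_Xz(X)$. We will see that each $R(X)$ is uniform, and Proposition~\ref{p:add} then gives
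\[ e(P)=2\tau+\sum_X\big(\vcd\,R(X)-z(X)\big). \]
A hyperbolic piece contributes $0$.

Let $X$ be Seifert fibered with hyperbolic base. Let $Y$ be the underlying surface of the base, with the circles coming from JSJ tori capped off, so that $\chi(Y)=2-a-b$. Let $\beta_i$ be the Betti numbers of $Y$ with coefficients twisted by its orientation character. By \cite[Propositions 25.2 and 25.3]{Johannson}, $R(X)$ is virtually an extension whose kernel is the group of vertical twists acting trivially on the JSJ tori. This kernel is abelian of rank $\beta_1$. The quotient has finite index in the mapping class group of the base, with the cone points and boundary circles regarded as $n$ punctures. By \cite{Harer,Ivanov}, the quotient is uniform of dimension
\[ \mu=2a-4+n+[a=0]-[n=0]. \]
Since $z(X)=\beta_0$ and $\beta_2=[b=0]$, we obtain
\[ \vcd\,R(X)-z(X)=\mu+\beta_1-\beta_0=\mu-\chi(Y)+[b=0]=w(X). \]

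It remains to check the Euclidean bases. The twisted interval bundle over the Klein bottle has finite mapping class group and $z=1$. The manifold $T^2\times[0,1]$ has vcd $1$ and $z=2$. In both cases $w=-1$, as required. Otherwise $X=P$ is a closed flat or Nil manifold, and $\Out(\pi_1P)$ is commensurable with the centralizer of the holonomy in ${\rm GL}(3,\Z)$ or ${\rm GL}(2,\Z)$ respectively. If the base is a sphere with three cone points, then the vcd is $0$ and $z=1$, so $e=-1=w$. For the other bases (the torus, the Klein bottle, $S^2(2,2,2,2)$ and $\mathbb{RP}^2(2,2)$) the vcd equals $z$, so $e=0=w$.
\end{proof}

\end{document}
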